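\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\title{Ann wins the nonrepetitive game and the erase-repetition game without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ann and Ben take turns appending letters to a word. In the nonrepetitive game, Ann must prevent every square of period at least $2$. In the erase-repetition game, each square loses its second half as soon as it appears, and Ann must make the word grow without bound.

Rosenfeld proved that Ann wins the first game over $4$ or more letters and the second over $6$ or more. Both proofs are computer-assisted, and the first requires weights on about $3\cdot10^8$ words. We prove both theorems by hand. Ann gives each period an explicit weight and keeps the total below $1$. A short rule takes care of the small periods, and the only numerical work is to bound three series by geometric ones.
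\end{abstract}

\section{Introduction}
A \emph{square} of \emph{period} $p\ge1$ is a word $uu$ with $|u|=p$, and a word with no square factor is \emph{square-free}. Thue \cite{Thue} constructed arbitrarily long square-free words over three letters. The two games studied here ask what remains of this result when an opponent writes every second letter.

In the \emph{nonrepetitive game}, Ann and Ben alternately append a letter to an initially empty word, and Ann wins if no square of period at least $2$ ever appears. The game is due to Pegden \cite{Pegden}, who showed that Ann wins over $37$ letters and that Ben wins over $3$. Grytczuk, Kozik and Micek \cite{GKM} lowered $37$ to $6$ by entropy compression, and Merca\c{s} and Nowotka \cite{MN} described an explicit strategy over $7$ letters. The optimal bound was obtained by Rosenfeld.

\begin{theorem}[\cite{Ros}]\label{nonrepthm}
Ann wins the nonrepetitive game over every alphabet with at least $4$ letters.
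\end{theorem}

The proof in \cite{Ros} handles the periods up to $15$ by computing weights on $298\,489\,407$ words, which takes $27.8$ GB of memory, and handles the larger periods by a counting argument. We know of no other proof.

The \emph{erase-repetition game} \cite{GKM} has the same moves, but whenever a square of any period appears, its second half is deleted. Ann wins if the word becomes arbitrarily long. The bound of $8$ letters from \cite{GKM} was also improved by Rosenfeld, with a second, much smaller computation.

\begin{theorem}[\cite{Ros}]\label{erasethm}
Ann wins the erase-repetition game over every alphabet with at least $6$ letters.
\end{theorem}

We give self-contained proofs of both theorems that use no computer. From \cite{Ros} we keep the notion of a $2^-$-power, the separation between small and large periods, and the idea of reading an erased move of Ben as a pass. Our strategy is a potential strategy in the tradition of Erd\H{o}s and Selfridge \cite{ES}. It is closest to the argument of Miller \cite{Miller}, which was applied to squares by Rosenfeld and Shen \cite{RS} and is combined with computed weights in \cite{Lists}.

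Two changes to that argument make the computation unnecessary. First, all partial squares with the same period share one weight, scaled to reach $1$ only when that period is about to defeat Ann. Second, a period is charged only when it already matches the last two letters, and such periods cannot be close to each other. Spacing arguments of this kind are classical, and Petrova and Shur \cite{PS} use them to study forced letters in ternary square-free words. With these changes, only the periods up to $6$ need a case analysis.

Section~\ref{secnonrep} proves Theorem~\ref{nonrepthm}, and Section~\ref{secerase} obtains Theorem~\ref{erasethm} from the same weights. The three numerical inequalities they use are checked in Section~\ref{secverif}.

We write $w[i]$ for the $i$th letter of $w$ \emph{from the right}, so that $w[1]$ is the last letter. To make $w[i]$ always defined, we imagine that the word is preceded by infinitely many distinct symbols from outside the alphabet. Let $m_p(w)$ be the largest $m\ge0$ such that $w[i]=w[i+p]$ for $1\le i\le m$. For a letter $x$,
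\begin{equation}\label{eqmatch}
m_p(wx)=\begin{cases}m_p(w)+1&\text{if }x=w[p],\\0&\text{otherwise.}\end{cases}
\end{equation}
The word $w$ ends with a square of period $p$ exactly when $m_p(w)\ge p$. It ends with a \emph{$2^-$-power} of period $p\ge2$, that is, such a square without its last letter, exactly when $m_p(w)\ge p-1$. We call $w$ \emph{safe} if it ends with no $2^-$-power. By \eqref{eqmatch}, if all of Ann's moves produce safe words, then no square of period at least $2$ ever appears. It will not matter who starts.

\section{Four letters suffice in the nonrepetitive game}\label{secnonrep}

Let $\beta=4/3$, and define $\sigma_0=0$ and $\sigma_{j+1}=\beta\sigma_j+1$. For $p\ge5$, put $h_p=\lfloor p/2\rfloor-1$ and define the \emph{weight} of the period $p$ in a word $v$ by
\[
\varphi_p(v)=\frac{\sigma_j}{\sigma_{h_p}},\qquad\text{where } j=\max\bigl(0,\lceil m_p(v)/2\rceil-1\bigr).
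\]
If $v$ ends with a $2^-$-power of period $p$, then $j\ge h_p$, so $\varphi_p(v)\ge1$. We say that $p$ is \emph{live} in $w$ if $m_p(w)\ge2$ and $w[p]\ne w[2]$.

\begin{lemma}\label{lemweight}
Let $p\ge5$, and let $w$ be obtained by appending at most one letter to $v$. The sum $\sum_{x\ne w[2]}\varphi_p(wx)$ is at most $\beta\varphi_p(v)+1/\sigma_{h_p}$, and it is zero unless $p$ is live in $w$.
\end{lemma}
\begin{proof}
A nonzero term requires $m_p(wx)\ge3$. By \eqref{eqmatch}, this forces $x=w[p]$ and makes $p$ live. Since $m_p(wx)\le m_p(v)+2$, the index $j$ increases by at most $1$ from $v$ to $wx$, and the recurrence for $\sigma_j$ gives the bound.
\end{proof}

The next lemma is proved in Section~\ref{secverif}.

\begin{lemma}\label{lemnum}
We have
\begin{align}
\frac19+\frac1{\sigma_3}+\sum_{i\ge2}\frac1{\sigma_{2i}}&<2-\beta,\label{num1}\\
\frac34+\frac37+\sum_{i\ge1}\frac1{\sigma_{2i+1}}&<3-\beta,\label{num2}\\
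\sum_{i\ge1}\frac1{\sigma_{\lfloor 3i/2\rfloor}}&<3-\beta.\label{num3}
\end{align}
\end{lemma}

A \emph{position} is a word $w$ on which Ann is to move, so her own letters are $w[2],w[4],w[6],\dots$ The live periods of a position are spread out.

\begin{lemma}\label{lemspace}
Let $w$ be a position such that all of Ann's earlier moves produced safe words. If $p<q$, $m_p(w)\ge2$ and $q$ is live in $w$, then $\lceil q/2\rceil\ge\lceil p/2\rceil+2$.
\end{lemma}
\begin{proof}
Let $w'$ be $w$ without its last $p$ letters. We have $w[p+i]=w[i]=w[q+i]$ for $i=1,2$, so $m_{q-p}(w')\ge2$.
If $q-p=1$, then $w[q]=w[p+1]=w[p+2]=w[2]$, and $q$ is not live.
If $q-p=2$, then $w'$ ends with a square of period $2$.
If $q-p=3$ and $p$ is odd, then $w'$ was produced by Ann and is not safe.
Hence either $q-p\ge4$, or $q-p=3$ and $p$ is even. Both cases give the claim.
\end{proof}

We now turn to the small periods. A position $w$ is an \emph{echo} if $w[1]\ne w[2]=w[3]$. It is \emph{special} if it is an echo and $m_6(w)\ge2$. In each position Ann guards against one period $g(w)$:
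\begin{itemize}
\item if $w$ is an echo, then $g(w)=4$;
\item otherwise, $g(w)$ is the least $p\in\{3,4,5\}$ with $m_p(w)\ge p-2$, or $6$ if there is no such $p$.
\end{itemize}
In a special position, every letter except $w[2]$ is \emph{allowed}. In any other position, every letter except $w[2]$ and $w[g(w)]$ is allowed. So at least three letters are allowed in a special position, and at least two in every position.

\begin{lemma}\label{lemshort}
Suppose that Ann only plays allowed letters, and that her move from the position $w$ completes a $2^-$-power of period $p\le6$. Then either $p=4$ and $w$ is not special, or $p=6$ and $w$ is special. In both cases, her previous position $u$ was special and she played $u[p]$ there.
\end{lemma}
\begin{proof}
Two consecutive letters of Ann are always different, which excludes $p=2$. Below we underline her letters. The symbols $a,\dots,f$ need not denote distinct letters.

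\paragraph{Case $p=3$.} Ann plays $w[3]$, so $w[3]\ne w[2]$ and $w$ is not an echo. As $m_3(w)\ge1$, we get $g(w)=3$, and the move is not allowed.

\paragraph{Case $p=4$.} The $2^-$-power is $\underline ab\underline cd\underline ab\underline c$. Since $w[2]=w[6]\ne w[8]$, the position $w$ is not special. We have $g(w)\le4$ and Ann plays $c=w[4]$, so $g(w)=3$. This gives $w[1]=w[4]$ and $c\ne w[3]$, that is, $b=c\ne d$. The previous position $u$ thus ends with $accd$ and is an echo. Ann played $a=u[4]$ there, so $u$ is special.

\paragraph{Case $p=5$.} The $2^-$-power is $\underline ab\underline cd\underline ea\underline bc\underline d$. Here $m_3(w)\ge1$ would give $c=e$, and $m_4(w)\ge2$ would give $b=c=d$. Both are impossible. Hence $w$ is an echo, since otherwise $g(w)=5$ and $d=w[5]$ is not allowed. So $a=b\ne c$. Then $w[1]\ne w[7]$, so $w$ is not special, and therefore $d\ne w[4]=e$.

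The previous position $u$ ends with $aacdea$, and Ann played $a$ there. It is not an echo because $d\ne e$. Moreover $m_3(u)=0$ because $a\ne c$, and $m_4(u)<2$ because $e\ne a$. Thus $g(u)\in\{5,6\}$ and $u[g(u)]=a$, so that move was not allowed.

\paragraph{Case $p=6$.} The $2^-$-power is $\underline ab\underline cd\underline ef\underline ab\underline cd\underline e$, with $a,c,e$ distinct. Let $t,u,w$ be the positions from which Ann played the last $a$, $c$ and $e$.

Let $z\in\{u,w\}$. Then $m_6(z)\ge2$, and Ann plays $z[6]$, so $z[6]\ne z[2]$. This gives $m_4(z)<2$. It also gives $m_5(z)<2$, as otherwise $z[6]=z[1]=z[7]=z[2]$. If $z$ is not special, then it is not an echo and $g(z)\ne6$. So either $z$ is special or $g(z)=3$.

If $w$ is special then $b=c$, and if $g(w)=3$ then $d=a$ and $e\ne w[3]=b$. In both cases $b\ne e$, that is, $u[1]\ne u[4]$. Hence $u$ is special, and $f=a$.

It remains to exclude $g(w)=3$. In that case $t$ ends with $abcaea$. It is not an echo, and
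\[
t[1]\ne t[4],\qquad t[2]\ne t[6],\qquad t[3]=t[6]\ne t[8].
\]
These inequalities rule out $g(t)=3$, $4$ and $5$ respectively. So $g(t)=6$, and the move $a=t[6]$ was not allowed.
\end{proof}

The two exceptions in Lemma~\ref{lemshort} receive a weight of their own. When Ann plays $x$ in the position $w$, let $\psi(wx)$ be given by the first line that applies:
\[
\psi(wx)=\begin{cases}
1&\text{if $wx$ ends with a $2^-$-power of period at most $6$,}\\
3/4&\text{if $w$ is special and $x=w[4]$,}\\
3/7&\text{if $w$ is special and $x=w[6]$,}\\
0&\text{otherwise.}
\end{cases}
\]
The period $7$ needs a weight that starts to grow earlier than $\varphi_7$. Let $\chi(v)$ be $0$, $1/9$, $1/2$ or $1$ according as $\lfloor m_7(v)/2\rfloor$ is $0$, $1$, $2$ or at least $3$. The \emph{total weight} of a word $v$ produced by Ann is
\[
W(v)=\psi(v)+\chi(v)+\sum_{p\ge8}\varphi_p(v).
\]
Only finitely many terms are nonzero, and $W(v)<1$ implies that $v$ is safe.

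\begin{lemma}\label{lemmain}
Suppose that each of Ann's moves so far was allowed and produced a word of total weight less than $1$. Let $v$ be the last of these words, and let $w$ be the position after Ben's reply. Then $W(wx)<1$ for some allowed letter $x$.
\end{lemma}
\begin{proof}
All sums over $x$ run over the allowed letters. Let $p_1<p_2<\cdots$ be the periods $p\ge7$ that are live in $w$.

\paragraph{Case 1: $w$ is not special.}
By Lemma~\ref{lemshort}, $\psi(wx)$ can be nonzero only if $x=w[4]$ and $\psi(v)=3/4$. Hence $\sum_x\psi(wx)\le\beta\psi(v)$.

Only $x=w[7]$ contributes to $\sum_x\chi(wx)$. If $7$ is not live, this sum is at most $1/9$. If $7$ is live, then $m_7(wx)\le m_7(v)+2$ and $\sigma_3=37/9$ give
\[
\sum_x\chi(wx)-\beta\chi(v)\le\max\Bigl(\frac19,\ \frac12-\frac\beta9,\ 1-\frac\beta2\Bigr)=\frac{19}{54}<\frac19+\frac1{\sigma_3}.
\]
For $p\ge8$ we use Lemma~\ref{lemweight}, noting that $h_p\ge3$. So, beyond $\beta W(v)+1/9$, only the live periods contribute to $\sum_xW(wx)$, and $p_1$ contributes at most $1/\sigma_3$. By Lemma~\ref{lemspace}, $\lceil p_i/2\rceil\ge2i+2$, and thus $h_{p_i}\ge2i$. By \eqref{num1},
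\[
\sum_xW(wx)\le\beta W(v)+\frac19+\frac1{\sigma_3}+\sum_{i\ge2}\frac1{\sigma_{2i}}<2.
\]
At least two letters are allowed, so one of the terms is less than $1$.

\paragraph{Case 2: $w$ is special.}
By Lemma~\ref{lemshort}, $\psi(wx)=1$ is possible only if $x=w[6]$ and $\psi(v)=3/7$, and then $1=\beta\psi(v)+3/7$. Hence $\sum_x\psi(wx)\le\beta\psi(v)+3/4+3/7$.

Since $w[1]\ne w[2]=w[8]$, we have $m_7(w)=0$, so $\chi(wx)=0$ for all $x$. Since $m_6(w)\ge2$, we may apply Lemma~\ref{lemspace} along $6<p_1<p_2<\cdots$. This gives $\lceil p_i/2\rceil\ge2i+3$, and thus $h_{p_i}\ge2i+1$. By Lemma~\ref{lemweight} and \eqref{num2},
\[
\sum_xW(wx)\le\beta W(v)+\frac34+\frac37+\sum_{i\ge1}\frac1{\sigma_{2i+1}}<3.
\]
At least three letters are allowed, so one of the terms is less than $1$.
\end{proof}

Any first move of Ann is allowed and produces a word of total weight $0$. From then on, she plays a letter given by Lemma~\ref{lemmain}. All the words she produces are safe, which proves Theorem~\ref{nonrepthm}.

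\section{Six letters suffice in the erase-repetition game}\label{secerase}

Suppose that Ann has just produced a safe square-free word $v$. The only square that Ben can create has period $1$, and then his letter is erased. So her next position $w$ is square-free and is obtained by appending at most one letter to $v$. This is the setting of the hard game of \cite{Ros}.

We keep the weights $\varphi_p$, and we now use the total weight
\[
W'(v)=\sum_{p\ge5}\varphi_p(v).
\]

\begin{lemma}\label{lemerase}
Suppose that $W'(v)<1$, and that $w$ is a square-free word obtained by appending at most one letter to $v$. Over at least $6$ letters, there is a letter $x$ such that $wx$ is safe and square-free and $W'(wx)<1$.
\end{lemma}
\begin{proof}
Exclude the letters $w[1]$ and $w[2]$. Also exclude $w[3]$ if $w[1]=w[4]$, and $w[4]$ otherwise. At least three letters remain, and each remaining letter $x$ satisfies $m_1(wx)=m_2(wx)=0$. A $2^-$-power of period $3$ at the end of $wx$ would need $x=w[3]$ and $w[1]=w[4]$. One of period $4$ would need $x=w[4]$ and $w[1]=w[5]\ne w[4]$. Neither can occur. It is therefore enough to find a remaining letter with $W'(wx)<1$.

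Let $p_1<p_2<\cdots$ be the periods $p\ge5$ that are live in $w$. If $p<q$ are live, then as in Lemma~\ref{lemspace} some prefix $w'$ of $w$ has $m_{q-p}(w')\ge2$. Since $w$ is square-free, $q-p\ge3$. Thus $p_i\ge3i+2$ and $h_{p_i}\ge\lfloor3i/2\rfloor$. Summing over the remaining letters, Lemma~\ref{lemweight} and \eqref{num3} give
\[
\sum_xW'(wx)\le\beta W'(v)+\sum_{i\ge1}\frac1{\sigma_{\lfloor3i/2\rfloor}}<3,
\]
so one of the terms is less than $1$.
\end{proof}

The empty word is safe and square-free and has total weight $0$, so Ann can apply Lemma~\ref{lemerase} at every turn. None of her letters is ever erased, which proves Theorem~\ref{erasethm}.

\begin{remark}
Both strategies are deterministic, and the size of the alphabet is only used to count Ann's options. They therefore still win if, before each of her moves, Ben restricts her to a list of $4$ letters of his choice in the first game, or of $6$ letters in the second.
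\end{remark}

\section{Checking Lemma \ref{lemnum}}\label{secverif}

The recurrence gives $\sigma_j=(4^j-3^j)/3^{j-1}$. Hence $\sigma_1=1$ and
\begin{align*}
\frac1{\sigma_3}&=\frac9{37}<0.2433,&
\frac1{\sigma_4}&=\frac{27}{175}<0.1543,\\
\frac1{\sigma_6}&=\frac{243}{3367}<0.0722,&
\frac1{\sigma_8}&=\frac{2187}{58975}<0.0371.
\end{align*}
All other terms are bounded using $\sigma_{j+1}\ge\frac43\sigma_j$. First,
\[
S=\sum_{i\ge2}\frac1{\sigma_{2i}}\le\frac1{\sigma_4}+\frac1{\sigma_6}+\frac{16}7\cdot\frac1{\sigma_8}<0.3113.
\]
So the left side of \eqref{num1} is less than $0.1112+0.2433+0.3113=0.6658<2/3$. The left side of \eqref{num2} is at most
\[
\frac34+\frac37+\frac1{\sigma_3}+\frac34S<0.75+0.4286+0.2433+0.2335=1.6554<\frac53.
\]
Finally, the indices in \eqref{num3} are $1,3,4,6,7,9,10,\dots$, so its left side is at most
\[
1+\frac1{\sigma_3}+\frac1{\sigma_4}+\frac{1+3/4}{1-(3/4)^3}\cdot\frac1{\sigma_6}<1.3976+\frac{112}{37}\cdot0.0722<1.62<\frac53.
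\]
Since $2-\beta=2/3$ and $3-\beta=5/3$, this proves Lemma~\ref{lemnum}.

\end{document}
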